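\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}(\psi_\R)}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title[A short proof of the deviation spectrum]
{A short proof of the deviation spectrum of Birkhoff integrals for locally
Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czek and Kim proved that, for almost every locally Hamiltonian flow with
saddles of arbitrary multiplicity, the Birkhoff integrals of a smooth observable
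split into power terms of two kinds and a subpolynomial error. We give a short
proof of their theorem in full. The upper bounds come from cutting the observable
off near the saddles and applying Stokes' formula. The lower bounds at a saddle
come from a single visit to a small disc beside it, and they hold on every minimal
component. Besides the special flow representation, the only deep input is the
Lyapunov spectrum of the Zorich cocycle.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected oriented surface with a smooth area form
$\omega$, and $\mu$ is the associated measure. A smooth flow
$\psi_\R=(\psi_t)_{t\in\R}$ that preserves $\omega$ is called \emph{locally
Hamiltonian}. Our subject is the growth of its \emph{Birkhoff integrals}
\[
S_Tf(x):=\int_0^Tf(\psi_tx)\,dt\qquad\text{as }T\to+\infty.
\]

The set $\Fix$ of fixed points is assumed to be finite and to consist of centers
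and perfect saddles. A fixed point $\sigma$ is a \emph{perfect saddle} of
multiplicity $m_\sigma\geq2$ if a neighborhood $U_\sigma$ carries a chart
$z=x+iy$, centered at $\sigma$, in which $\omega=V\,dx\wedge dy$ and the local
Hamiltonian is $\Im z^{m_\sigma}$. In this chart the generator of the flow is
\begin{equation}\label{eq:X}
X=m_\sigma\bar z^{\,m_\sigma-1}/V.
\end{equation}
Saddle connections cut $M$ into finitely many compact invariant subsurfaces. Each
is either filled with periodic orbits or is a \emph{minimal component}, in which
every forward semi-orbit that does not converge to a saddle is dense.

Zorich \cite{Zo2} found that Birkhoff sums of piecewise constant functions over
typical interval exchange transformations (IETs) grow like powers of time, with
exponents given by the Lyapunov spectrum of a renormalization cocycle. Kontsevich
and Zorich conjectured the same behavior for smooth observables on surfaces, see
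\cite{Ko}. For observables that vanish to sufficient order at the saddles this
was established by Forni \cite{Fo}, and Bufetov \cite{Bu} refined it to an
expansion in cocycles. The simplicity of the spectrum is due to Avila and Viana
\cite{AV}. Fr\k{a}czek and Ulcigrai \cite{FU} removed the vanishing assumption
when all saddles are simple. Fr\k{a}czek and Kim \cite{FK} then treated saddles of
every multiplicity, and discovered additional power terms governed by the jets of
the observable at the saddles. The purpose of this paper is to give a short proof
of their result.

For a saddle $\sigma$, a multi-index $\alpha\in\Z_{\geq0}^2$ and an integer
$0\leq k\leq m_\sigma-2$, put
\[
\partial_\sigma^\alpha(f):=
\frac{\partial^{|\alpha|}(fV)}{\partial x^{\alpha_1}\partial y^{\alpha_2}}(0,0),
\qquad b(\sigma,k):=\frac{m_\sigma-2-k}{m_\sigma}.
\]
Given a minimal component $M'$, write $\Sigma:=\Fix\cap M'$ and
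$m:=\max_{\sigma\in\Sigma}m_\sigma$ (with $m:=1$ if $\Sigma=\emptyset$). An
\emph{invariant distribution} is a bounded linear functional $D$ on $C^m(M)$ with
$D(f\circ\psi_t)=D(f)$ for all $t$. A \emph{cocycle} is a map
$u:\R\times M\to\R$ with $u(t+s,x)=u(t,x)+u(s,\psi_tx)$.

\begin{theorem}\label{thm:main}
For almost every locally Hamiltonian flow $\psi_\R$ and each of its minimal
components $M'$, of genus $g\geq1$, there are
\begin{itemize}
\item numbers $1=\nu_1>\dots>\nu_g>0$, the normalized positive Lyapunov exponents
of the Kontsevich--Zorich cocycle,
\item invariant distributions $D_i$ and smooth cocycles $u_i$, for
$1\leq i\leq g$,
\item smooth cocycles $c_{\sigma,\alpha}$, for $\sigma\in\Sigma$ and
$|\alpha|<m_\sigma-2$,
\end{itemize}
such that every $f\in C^m(M)$ has an expansion
\begin{equation}\label{eq:main}
S_Tf(x)=\sum_{\sigma\in\Sigma}\ \sum_{|\alpha|<m_\sigma-2}
\partial_\sigma^\alpha(f)\,c_{\sigma,\alpha}(T,x)
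+\sum_{i=1}^gD_i(f)\,u_i(T,x)+err(f,T,x)
\end{equation}
with the following properties. The functionals $\partial_\sigma^\alpha$ are
invariant distributions. For a.e.\ $x\in M'$,
\begin{gather}
\limsup_{T\to\infty}\frac{\log|c_{\sigma,\alpha}(T,x)|}{\log T}
=b(\sigma,|\alpha|),\quad
\limsup_{T\to\infty}\frac{\log\|c_{\sigma,\alpha}(T,\cdot)\|_{L^1(M')}}{\log T}
\leq b(\sigma,|\alpha|),\label{eq:c}\\
\limsup_{T\to\infty}\frac{\log|u_i(T,x)|}{\log T}=\nu_i,\quad
\lim_{T\to\infty}\frac{\log\|u_i(T,\cdot)\|_{L^1(M')}}{\log T}=\nu_i,\label{eq:u}
\end{gather}
and, unless $err(f,\cdot,\cdot)$ vanishes identically on $\R\times M'$,
\begin{equation}\label{eq:err}
\limsup_{T\to\infty}\frac{\log|err(f,T,x)|}{\log T}=0,\quad
\limsup_{T\to\infty}\frac{\log\|err(f,T,\cdot)\|_{L^1(M')}}{\log T}=0.
\end{equation}
Finally, let $\sigma\in\Sigma$ and $0\leq k<m_\sigma-2$. If $f\in C^m(M)$
satisfies $f^{(j)}(\sigma)=0$ for $j<k$ and $f^{(k)}(\sigma)\neq0$, then
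\begin{equation}\label{eq:low}
\limsup_{T\to\infty}\frac{\log|S_Tf(x)|}{\log T}\geq b(\sigma,k)
\quad\text{for a.e. }x\in M'.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{FK}, and the proof gives slightly more. In
\cite{FK}, the bound \eqref{eq:low} and the equality in \eqref{eq:c} require
$M'=M$, and \eqref{eq:low} also requires $f$ to vanish near the other saddles.
The limit in \eqref{eq:u} is an upper limit there. A related expansion with other
local coefficients is stated in \cite[\S2.2]{BFT}; it builds on \cite{FK}, and we
return to it in Remark~\ref{rem:BFT}.

\subsection{Methods and outline}
The proof in \cite{FK} passes from $f$ to a singular function over an IET. It
computes the leading coefficients of the singularities and follows them under
renormalization. We keep $f$ on the surface and never compute these
singularities. Four observations make this possible.

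\emph{Stokes' formula and truncation.} Let $\theta$ be a $1$-form with
$\theta(X)=1$. The integrals of $F$ along two parallel orbit segments differ by
the integral of $d(F\theta)$ over the strip between them, up to end terms. Suppose
that $f$ vanishes to order $k$ at $\sigma$, and put $b=b(\sigma,k)$. Cut $f$ off at
distance $\delta^{1/m_\sigma}$ from $\sigma$, and call the result $f_\delta$. The
total mass of $d(f_\delta\theta)$ is $O(\delta^{-b})$, and $f-f_\delta$ has
$L^1$-norm $O(\delta^{1-b})$. At $\delta=1/T$ both parts contribute about $T^b$ to
the Birkhoff integral. Logarithmic singularities are covered by letting $b\to0$.

\emph{Scalar corrections.} In a Lyapunov basis, correcting an observable amounts
to summing $g$ numerical series, whose terms are bounded by Cramer's rule. This
replaces the Filtration Diophantine Condition of \cite{FK}. No natural extension,
uniform Oseledets estimate or angle estimate is needed.

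\emph{Incomplete passages.} To prove \eqref{eq:low} we stop the orbit while it is
still beside the saddle, in a disc on which $f$ has constant sign. Cancellation
along a complete passage therefore never has to be excluded.

\emph{Time averaging.} The $L^1$ lower bound for $u_i$ follows by comparing an
observable with its time average. It needs no Rokhlin tower condition and no
deviation estimate for the return time.

Several ingredients are taken from earlier work. Correcting a function by a
telescoping series along renormalization is the method of Marmi, Moussa and Yoccoz
\cite{MMY}, see also \cite{Bu}. It was applied to tower means of singular
functions in \cite{FU,FK}, and the order of steps in \S\ref{sec:proof} is that of
\cite{FK}. The decomposition of an orbit into tower crossings is Zorich's
\cite{Zo2}. Treating orbit segments as currents is Forni's point of view
\cite{Fo}, and Lemma~\ref{lem:DK} is a Denjoy--Koksma inequality, close to
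Bufetov's weak Lipschitz property \cite{Bu}. Truncation before applying such an
inequality is a familiar device over rotations. The use of Cramer's rule goes back
to the classical theory of Lyapunov regular systems.

We use no result of \cite{FK} and none of the earlier deviation theorems. The
facts we import are stated in \S\ref{sec:prelim} and in (F1)--(F3) of
Appendix~\ref{sec:app}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} recalls special flows and towers, and \S\ref{sec:DC}
introduces the Diophantine condition. The estimates near saddles are in
\S\ref{sec:local}, and the correction operators are built in \S\ref{sec:corr}.
Upper and lower bounds for Birkhoff integrals are proved in \S\ref{sec:dev} and
assembled into Theorem~\ref{thm:main} in \S\ref{sec:proof}.
Appendix~\ref{sec:app} shows that the Diophantine condition has full measure.

\section{Preliminary materials}\label{sec:prelim}
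This section fixes notation and recalls standard material. Details can be found
in \cite{Ra,Vi,Yo}. We write $\|\cdot\|_{L^1}$ for the norm of $L^1(M',\mu)$.

\subsection{Locally Hamiltonian flows as special flows}\label{sec:special}
The form $\eta:=\imath_X\omega$ is closed. Fix the number of centers and the
multiplicities of the saddles. Following Katok, a set of flows is
\emph{negligible} if, locally, the classes $[\eta]\in H^1(M,\Fix;\R)$ of its
members form a Lebesgue null set. This is the meaning of ``almost every flow''.

Suppose that a full measure set of IETs has been prescribed for every irreducible
permutation. Then, for almost every flow, each minimal component $M'$ of genus $g$
contains a transversal arc $I$, parametrized by $\eta$, with the following
properties.
\begin{itemize}
\item The closure of $I$ lies in the interior of $M'$ and misses $\Sigma$.
\item The first return map $E$ to $I$ exchanges open intervals $I_1,\dots,I_d$.
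Its permutation is irreducible of genus $g$, and $E$ belongs to the prescribed
set.
\item The return time $\tau$ is smooth on each $I_j$, and $\inf\tau>0$.
\item The map $(s,t)\mapsto\psi_ts$ is a diffeomorphism from
$\{s\in\bigcup_jI_j,\ 0<t<\tau(s)\}$ onto a subset of full measure in $M'$, and it
carries $ds\,dt$ to $\mu$.
\end{itemize}

This is the usual starting point of the subject, see \cite[\S\S2--3]{Ra} and
\cite{Yo}. We recall why null sets correspond, whatever the multiplicities. For
almost every flow no nonzero class in $H_1(M,\Fix;\Z)$ has zero period, so all
saddle connections are separating loops. Collapse each loop on $\partial M'$,
together with the part of $M$ that it cuts off, to its saddle. The result is a
closed surface $\widehat M$ of genus $g$, with marked points $\Sigma$ and without
saddle connections. (If $\Sigma=\emptyset$, mark any point.) Choose $I$ so that
each endpoint is joined to a marked point by an orbit arc missing $I$. Then the
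lengths $|I_j|$ are the periods of $\eta$ on integer classes that project to a
basis of $H_1(\widehat M,\Sigma;\Z)$. These classes are linearly independent, and
there are only countably many such families. Hence a null set of lengths comes
from a negligible set of flows.

\subsection{Rauzy--Veech induction and towers}
For almost every $E$, Rauzy--Veech induction produces an infinite nested sequence
of subintervals of $I$. An \emph{acceleration} is a subsequence
$I=I^{(0)}\supset I^{(1)}\supset\cdots$. The first return map to $I^{(n)}$
exchanges $d$ open intervals $I^{(n)}_j$.

An \emph{$(n,j)$-crossing}, or crossing of \emph{level} $n$, is an orbit segment
of $\psi_\R$ that starts in $I^{(n)}_j$ and ends at its first return to $I^{(n)}$.
The $(n,j)$-crossings depend smoothly on the starting point and fill the
\emph{$(n,j)$-tower}. Up to a null set, the $d$ towers of level $n$ partition
$M'$. Almost every orbit in $M'$ is \emph{regular}, that is, a concatenation of
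crossings of level $n$ for every $n$.

Each $(n+1,j)$-crossing is a concatenation of crossings of level $n$, of which
$Z_n(j,l)$ are of type $(n,l)$. The matrices $Z_n$ belong to $SL(d,\Z)$. Put
$Q_n:=Z_{n-1}\cdots Z_0$. The $j$-th row sum $q^{(n)}_j$ of $Q_n$ is the number of
crossings of level $0$ in an $(n,j)$-crossing, and
\begin{equation}\label{eq:lengths}
|I^{(n)}_l|=\sum_jZ_n(j,l)\,|I^{(n+1)}_j|,\qquad
\sum_jq^{(n)}_j|I^{(n)}_j|=|I|.
\end{equation}
We use the maximum norm on $\R^d$, so that $\|Z_n\|$ and $\|Q_n\|$ are the largest
row sums.

For $f\in L^1(M')$, let $v_n(f)\in\R^d$ be the vector whose $j$-th entry is the
mean, over starting points in $I^{(n)}_j$, of the integral of $f$ along an
$(n,j)$-crossing. Thus $|I_j^{(n)}|\,v_n(f)_j$ is the integral of $f$ over the
$(n,j)$-tower, and
\begin{equation}\label{eq:means}
\int_{M'}f\,d\mu=\sum_j|I^{(n)}_j|\,v_n(f)_j,\qquad
\|v_n(f)\|\leq\frac{\|f\|_{L^1}}{\min_j|I^{(n)}_j|}.
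\end{equation}

\section{A Diophantine condition on IETs}\label{sec:DC}
Here we state the condition imposed on $E$ and derive its three consequences.

For quantities depending on an integer $n\geq0$, we write $A\lap B$ if for every
$\vep>0$ there is $C_\vep$ such that $A\leq C_\vep e^{\vep n}B$. For quantities
depending on a time $T\geq1$, the factor $e^{\vep n}$ is replaced by $T^\vep$. We
write $A\approx B$ if $A\lap B\lap A$.

\begin{definition}\label{def:DC}
An IET of genus $g$ is \emph{admissible} if there are an acceleration, a number
$\Lambda>1$, a basis $h_1,\dots,h_d$ of $\R^d$, and numbers
\[
1=\nu_1>\dots>\nu_g>0\geq\nu_{g+1}\geq\dots\geq\nu_d
\quad\text{with}\quad\nu_1+\dots+\nu_d=0,
\]
such that
\begin{itemize}
\item[(D1)] all entries of every $Z_n$ are positive, and $\|Z_n\|\lap1$;
\item[(D2)] $\|Q_nh_i\|\approx\Lambda^{\nu_in}$ for $1\leq i\leq d$.
\end{itemize}
\end{definition}

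\begin{theorem}\label{thm:full}
Almost every IET is admissible, with $\nu_1,\dots,\nu_g$ equal to the normalized
positive Lyapunov exponents of its Rauzy class.
\end{theorem}

The proof is in Appendix~\ref{sec:app}. From now on we fix a flow, a component
$M'$ and an arc $I$ as in \S\ref{sec:special}, with $E$ admissible.

\begin{lemma}\label{lem:DC}
\begin{itemize}
\item[(i)] We have $q^{(n)}_j\approx\Lambda^n$ and
$|I^{(n)}_j|\approx|I^{(n)}|\approx\Lambda^{-n}$. In particular,
$\|v_n(f)\|\lap\Lambda^n\|f\|_{L^1}$, uniformly in $f$.
\item[(ii)] If $v=\sum_{i=1}^da_iQ_nh_i$, then
$|a_i|\lap\Lambda^{-\nu_in}\|v\|$, uniformly in $v$.
\item[(iii)] For a.e.\ $x\in M'$ there are times $T_n(x)\approx\Lambda^n$ such
that the segment $\{\psi_tx:0\leq t\leq T_n(x)\}$ contains an $(n,j)$-crossing for
every $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (D2), $\|Q_n\|\approx\Lambda^n$. Positivity of the matrices gives
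$q^{(n+1)}_j\geq\|Q_n\|$ and $|I^{(n)}_j|\geq|I^{(n+1)}|$. With
\eqref{eq:lengths}, we get for $n\geq1$
\[
\|Q_{n-1}\|\leq q^{(n)}_j\leq\|Q_n\|,\qquad
\frac{|I|}{\|Q_{n+1}\|}\leq|I^{(n)}_j|\leq|I^{(n)}|\leq\frac{|I|}{\|Q_{n-1}\|}.
\]
The last claim follows from \eqref{eq:means}.

(ii) The determinant of $(Q_nh_1,\dots,Q_nh_d)$ is a nonzero constant. Since the
$\nu_l$ add up to zero, Cramer's rule gives
\[
|a_i|\leq C\|v\|\prod_{l\neq i}\|Q_nh_l\|\lap\Lambda^{-\nu_in}\|v\|.
\]

(iii) On a regular orbit, any $2\|Q_{n+1}\|$ consecutive crossings of level $0$
contain a crossing of level $n+1$. By positivity of $Z_n$, the latter contains an
$(n,j)$-crossing for every $j$. As $\tau$ is integrable, Birkhoff's theorem shows
that a.e.\ $x$ completes $R$ crossings of level $0$ within time $C(x)R$, for all
$R\geq1$. Take $T_n(x):=2C(x)\|Q_{n+1}\|$.
\end{proof}

\section{Local analysis around saddles}\label{sec:local}
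The two lemmas of this section are the only estimates near saddles needed for the
upper bounds.

Shrinking the charts, assume that the sets $U_\sigma=\{|z|<r_0\}$, $\sigma\in\Sigma$,
are disjoint, that $r_0\leq1$, and that the charts extend past their closures. Fix
a Riemannian metric on $M$ which is Euclidean on each $U_\sigma$. On
$M\setminus\Fix$ put $\theta:=\langle X,\cdot\,\rangle/|X|^2$. Then
$\theta(X)=1$, and \eqref{eq:X} gives
\begin{equation}\label{eq:theta}
|\theta|+|z|\,|d\theta|\leq C|z|^{1-m_\sigma}\quad\text{on }U_\sigma.
\end{equation}
On the rest of $M'$, both $\theta$ and $d\theta$ are bounded.

\subsection{A Denjoy--Koksma inequality}
For a Lipschitz function $F$ on $M$ that vanishes near $\Sigma$, set
\[
[F]:=\sup_{M'}|F|+\int_{M'}\big(|dF|\,|\theta|+|F|\,|d\theta|\big)\,d\mu.
\]

\begin{lemma}\label{lem:DK}
There is a constant $C$, independent of $F$, $n$ and $j$, such that
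\begin{itemize}
\item[(i)] the integral of $F$ along any $(n,j)$-crossing is within $C[F]$ of
$v_n(F)_j$;
\item[(ii)] the integral of $|F|$ along any crossing of level $0$ is at most
$C[F]$;
\item[(iii)] $\|v_{n+1}(F)-Z_nv_n(F)\|\leq C\|Z_n\|\,[F]$.
\end{itemize}
\end{lemma}

\begin{proof}
The time integral of $F$ along an orbit segment is the line integral of $F\theta$.
Two $(n,j)$-crossings and two subarcs of $I$ bound a compact strip in the
$(n,j)$-tower. This strip misses $\Sigma$ and its interior is embedded. By Stokes'
formula, the integrals along the two crossings differ by at most
\[
\int_{M'}|d(F\theta)|+2\int_I|F\theta|\leq C[F].
\]
Averaging over one of the crossings proves (i). For (ii), apply (i) with $n=0$ to
$|F|$, and note that $[\,|F|\,]\leq[F]$ and $\|v_0(|F|)\|\leq C\sup_{M'}|F|$. For
(iii), split an $(n+1,j)$-crossing into crossings of level $n$. By (i), the
integral of $F$ along it is within $C\|Z_n\|[F]$ of $(Z_nv_n(F))_j$. Now average.
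\end{proof}

\subsection{Truncation}
For $0<b<1$, let $\PP_b$ be the space of $f\in C^1(M)$ for which
\[
p_b(f):=\|f\|_{C^1}+\max_{\sigma\in\Sigma}\ \sup_{U_\sigma\setminus\{\sigma\}}
\frac{|f|+|z|\,|df|}{|z|^{(1-b)m_\sigma-2}}<\infty.
\]
A $C^1$ function that vanishes near $\Sigma$ lies in every $\PP_b$. Next let
$f\in C^m(M)$. Suppose that for each $\sigma\in\Sigma$ there is
$0\leq k_\sigma\leq m_\sigma-2$ such that $b(\sigma,k_\sigma)\leq b$ and
$f^{(j)}(\sigma)=0$ for $j<k_\sigma$. Then $k_\sigma\geq(1-b)m_\sigma-2$, so
Taylor's formula gives
\begin{equation}\label{eq:taylor}
p_b(f)\leq C\|f\|_{C^m}.
\end{equation}

\begin{lemma}\label{lem:trunc}
For $f\in\PP_b$ and $0<\delta\leq1$ there is $f_\delta\in C^1(M)$, vanishing near
$\Sigma$, such that
\[
[f_\delta]\leq C_b\,p_b(f)\,\delta^{-b},\qquad
\|f-f_\delta\|_{L^1}\leq C_b\,p_b(f)\,\delta^{1-b}.
\]
If $f$ vanishes near $\Sigma$, then $f_\delta=f$ for all small $\delta$.
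\end{lemma}

\begin{proof}
Assume that $p_b(f)=1$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on
$[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. On $U_\sigma$ put
$f_\delta:=\chi(|z|/\rho)f$, where $\rho:=r_0\delta^{1/m_\sigma}$. Elsewhere put
$f_\delta:=f$. The differential of the cut-off factor is $O(1/|z|)$, so
\[
|f_\delta|+|z|\,|df_\delta|\leq C|z|^{(1-b)m_\sigma-2}.
\]
By \eqref{eq:theta}, the integrand of $[f_\delta]$ is at most
$C|z|^{-bm_\sigma-2}$ on $U_\sigma$. In polar coordinates, the contributions of
$U_\sigma$ to $[f_\delta]$ and to $\|f-f_\delta\|_{L^1}$ are therefore bounded by
\[
C\int_{\rho/4}^{r_0}r^{-bm_\sigma-1}\,dr\leq C_b\delta^{-b}
\quad\text{and}\quad
C\int_0^\rho r^{(1-b)m_\sigma-1}\,dr\leq C_b\delta^{1-b}.
\]
The remaining terms of $[f_\delta]$ are bounded.
\end{proof}

\section{Correction operators}\label{sec:corr}
In this section we construct functionals $d_i$ that detect the Lyapunov exponents,
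and smooth observables dual to them. Define linear functionals $a_{i,n}$ on
$L^1(M')$ by
\[
v_n(f)=\sum_{i=1}^da_{i,n}(f)\,Q_nh_i.
\]
The vector $v_{n+1}(f)-Z_nv_n(f)$ has coordinates $a_{i,n+1}(f)-a_{i,n}(f)$ in the
basis $(Q_{n+1}h_i)$. So Lemma~\ref{lem:DC}(ii) gives, uniformly in $f$,
\begin{equation}\label{eq:incr}
|a_{i,n+1}(f)-a_{i,n}(f)|\lap\Lambda^{-\nu_in}\,\|v_{n+1}(f)-Z_nv_n(f)\|.
\end{equation}
We put $d_i(f):=\lim_na_{i,n}(f)$ whenever the limit exists.

\begin{proposition}\label{prop:corr}
Let $0<b<1$ and $f\in\PP_b$. If $\nu_i>b$, then $d_i(f)$ exists and
$|d_i(f)|\leq C_b\,p_b(f)$. If $d_i(f)=0$ for all such $i$, then
$\|v_n(f)\|\lap\Lambda^{bn}$.
\end{proposition}

\begin{proof}
Take $\delta=\Lambda^{-n}$ in Lemma~\ref{lem:trunc}. Apply
Lemma~\ref{lem:DK}(iii) to $f_\delta$ and Lemma~\ref{lem:DC}(i) to $f-f_\delta$.
Since $\|Z_n\|\lap1$, we obtain, uniformly in $f$,
\[
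\|v_{n+1}(f)-Z_nv_n(f)\|\lap\big(\delta^{-b}+\Lambda^n\delta^{1-b}\big)p_b(f)
=2\Lambda^{bn}p_b(f).
\]
By \eqref{eq:incr},
\[
|a_{i,n+1}(f)-a_{i,n}(f)|\lap\Lambda^{(b-\nu_i)n}p_b(f).
\]
Also $|a_{i,0}(f)|\leq Cp_b(f)$. If $\nu_i>b$, the increments are summable, which
proves the first claim.

Under the second hypothesis, $|a_{i,n}(f)|\lap\Lambda^{(b-\nu_i)n}$ for every
$1\leq i\leq d$. Indeed, sum the increments from $n$ to $\infty$ if $\nu_i>b$, and
from $0$ to $n-1$ otherwise. Multiplying by $\|Q_nh_i\|$ and adding over $i$ gives
the second claim.
\end{proof}

In particular, $d_1,\dots,d_g$ are all defined on $\PP_b$ when $b<\nu_g$.

\begin{lemma}\label{lem:dual}
There are $f_1,\dots,f_g\in C^\infty(M)$, vanishing near $\Sigma$, such that
$d_i(f_l)=\delta_{il}$ for $1\leq i,l\leq g$.
\end{lemma}

\begin{proof}
Fix $l\leq g$, and view $h_l$ as a function on $I$ that is constant on each $I_j$.
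Let $\kappa\in C_c^\infty((0,\inf\tau))$ have integral $1$. Choose
$\chi_r\in C_c^\infty(\bigcup_jI_j)$, $r\geq1$, with values in $[0,1]$ and
uniformly bounded variation, such that $\chi_r\to1$ on $\bigcup_jI_j$. Define
\[
F_r(\psi_ts):=\kappa(t)\chi_r(s)h_l(s)\quad\text{for }s\in I,\ 0<t<\inf\tau,
\]
and $F_r:=0$ elsewhere. These functions are smooth and supported in a fixed
compact flow box that misses $\Sigma$. Hence $\sup_r[F_r]<\infty$.

The integral of $F_r$ along the crossing of level $0$ from $s$ is
$\chi_r(s)h_l(s)$. So for fixed $n$ we have $v_n(F_r)\to Q_nh_l$, that is,
$a_{i,n}(F_r)\to\delta_{il}$. For $i\leq g$, Lemma~\ref{lem:DK}(iii) and
\eqref{eq:incr} show that $a_{i,n}(F_r)\to d_i(F_r)$ uniformly in $r$. Therefore
$d_i(F_r)\to\delta_{il}$.

Thus the image of the linear map $(d_1,\dots,d_g)$, on smooth functions vanishing
near $\Sigma$, contains the standard basis of $\R^g$ in its closure. This image is
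therefore $\R^g$.
\end{proof}

\section{Deviation of Birkhoff integrals}\label{sec:dev}
We now pass from tower means to Birkhoff integrals. Put
\[
S_T^*f(x):=\max_{0\leq t\leq T}|S_tf(x)|.
\]
The integral of $f$ along any part of the segment $\{\psi_tx:0\leq t\leq T\}$ is at
most $2S_T^*f(x)$ in absolute value. Note also that, for $c>0$,
\begin{equation}\label{eq:star}
\limsup_{T\to\infty}\frac{\log S_T^*f(x)}{\log T}\geq c
\quad\Longrightarrow\quad
\limsup_{T\to\infty}\frac{\log|S_Tf(x)|}{\log T}\geq c,
\end{equation}
because a bound $|S_Tf(x)|=O(T^{c'})$ with $0<c'<c$ passes to $S_T^*f(x)$. In this
section constants may depend on $f$, and in almost everywhere statements on $x$.

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $0<b<1$ and $f\in\PP_b$, and suppose that $d_i(f)=0$ whenever $\nu_i>b$. Then
\[
\|S_T^*f\|_{L^1}\lap T^b\qquad\text{and}\qquad
S_T^*f(x)\lap T^b\ \text{ for a.e. }x\in M'.
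\]
If moreover $f$ vanishes near $\Sigma$, then $\sup_{M'}S_T^*f\lap T^b$.
\end{theorem}

\begin{proof}
Let $T\geq1$ and $\delta:=1/T$. Let $N$ be the least integer with
$\min_jq^{(N)}_j\cdot\inf\tau>T$. By Lemma~\ref{lem:DC}(i), $N=O(1+\log T)$ and
$\Lambda^N\approx T$. For $n<N$, Proposition~\ref{prop:corr} and
Lemmas~\ref{lem:DC}(i) and \ref{lem:trunc} give
\[
\|v_n(f_\delta)\|\leq\|v_n(f)\|+\|v_n(f-f_\delta)\|
\lap\Lambda^{bn}+\Lambda^nT^{b-1}\lap T^b.
\]
Also $[f_\delta]\leq CT^b$. By Lemma~\ref{lem:DK}, the integral of $f_\delta$ is
therefore $\lap T^b$ in absolute value, uniformly over all crossings of level
$n<N$ and all parts of crossings of level $0$.

Consider a segment of a regular orbit of duration at most $T$. It contains no
crossing of level $N$. Split it into the maximal crossings that it contains and at
most two parts of crossings of level $0$. A maximal crossing of level $n$ lies in
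a crossing of level $n+1$ that has an endpoint of the segment in its interior. So
there are at most $2\|Z_n\|$ maximal crossings of level $n$. The total number of
pieces is at most $2+2\sum_{n<N}\|Z_n\|\lap1$. Since regular points are dense in
$M'$, we conclude that
\[
\sup_{M'}S_T^*f_\delta\lap T^b.
\]
This proves the last claim, since in that case $f_\delta=f$ for large $T$.

In general $S_T^*f\leq S_T^*f_\delta+S_T|f-f_\delta|$. By invariance of $\mu$, the
last term has $L^1$-norm $T\|f-f_\delta\|_{L^1}\leq CT^b$. This proves the $L^1$
bound. For $\vep>0$, Markov's inequality now shows that
\[
\sum_{r\geq1}\mu\{x\in M':S^*_{2^r}f(x)>2^{(b+\vep)r}\}<\infty.
\]
The Borel--Cantelli lemma and the monotonicity of $S_T^*f$ in $T$ give the
pointwise bound.
\end{proof}

\subsection{Pure power deviation}

\begin{proposition}\label{prop:pure}
For $1\leq i\leq g$, the cocycle $u_i(T,x):=S_Tf_i(x)$ satisfies \eqref{eq:u}.
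\end{proposition}

\begin{proof}
We have
\begin{equation}\label{eq:sup}
\sup_{M'}S_T^*f_i\lap T^{\nu_i}.
\end{equation}
This is trivial for $i=1$, and for $i\geq2$ it is Theorem~\ref{thm:upper} with
$b=\nu_i$. It gives both upper bounds.

Since $a_{i,n}(f_i)\to1$, Lemma~\ref{lem:DC}(ii) gives
$\Lambda^{\nu_in}\lap\|v_n(f_i)\|$ for large $n$. By Lemmas~\ref{lem:DC}(iii) and
\ref{lem:DK}(i), for a.e.\ $x$,
\[
2S^*_{T_n(x)}f_i(x)\geq\|v_n(f_i)\|-C[f_i].
\]
As $T_n(x)\approx\Lambda^n$, the pointwise lower bound follows from
\eqref{eq:star}.

For the $L^1$ lower bound we use the identity
\[
S_Lf_i(x)=\frac1T\,S_L(S_Tf_i)(x)
+\frac1T\int_0^T\big(S_tf_i(x)-S_tf_i(\psi_Lx)\big)\,dt.
\]
Apply it to each crossing of level $n$, with $L$ the duration of the crossing, and
average. This gives
\[
\|v_n(f_i)\|\leq\frac1T\|v_n(S_Tf_i)\|+2\sup_{M'}S_T^*f_i.
\]
Fix $\gamma>0$ and choose $n$ with $\Lambda^n\leq T^{1+\gamma}<\Lambda^{n+1}$. By
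Lemma~\ref{lem:DC}(i) and \eqref{eq:sup}, for large $T$,
\[
T^{(1+\gamma)\nu_i}\lap T^\gamma\|S_Tf_i\|_{L^1}+T^{\nu_i}.
\]
The last term has a smaller exponent than the left side. Hence
\[
\liminf_{T\to\infty}\frac{\log\|S_Tf_i\|_{L^1}}{\log T}\geq\nu_i-\gamma,
\]
and $\gamma$ is arbitrary.
\end{proof}

\subsection{Lower bounds at a saddle}

\begin{proposition}\label{prop:saddle}
Let $\sigma\in\Sigma$, $0\leq k<m_\sigma-2$ and $f\in C^m(M)$. If
$f^{(j)}(\sigma)=0$ for $j<k$ and $f^{(k)}(\sigma)\neq0$, then \eqref{eq:low}
holds.
\end{proposition}

\begin{proof}
Write $f=P+o(|z|^k)$, where $P$ is a nonzero homogeneous polynomial in $x,y$ of
degree $k$. The separatrices $\Im z^{m_\sigma}=0$ cut the plane into open sectors.
The boundary of $M'$ consists of separatrices, so near $\sigma$ at least one
sector lies in $M'$. In this sector choose a closed disc $\{|z-z_0|\leq2r\}$ on
which $P$ has no zero. For small $\rho>0$ consider the discs
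\[
B_\rho:=\{|z/\rho-z_0|<r\}\subset B'_\rho:=\{|z/\rho-z_0|\leq2r\}\subset M'.
\]
On $B'_\rho$ the function $f$ has constant sign, $|f|\geq c\rho^k$ and
$|X|\leq C\rho^{m_\sigma-1}$. Therefore an orbit that visits $B_\rho$ stays in
$B'_\rho$ for the next $c'\rho^{2-m_\sigma}$ units of time. The integral of $f$
over this stretch has absolute value at least $cc'\rho^{k+2-m_\sigma}$.

It remains to bound the time needed to reach $B_\rho$. The Lipschitz function
$G:=\max\{0,r-|z/\rho-z_0|\}$ vanishes outside $B_\rho$. We have
$\int_{M'}G\,d\mu\geq c\rho^2$ and, by \eqref{eq:theta},
$[G]\leq C\rho^{2-m_\sigma}$. Let $x$ be as in Lemma~\ref{lem:DC}(iii), and
suppose that its orbit misses $B_\rho$ up to time $T_n(x)$. Then every tower of
level $n$ has a crossing on which $G$ vanishes. By Lemma~\ref{lem:DK}(i) and
\eqref{eq:means},
\[
c\rho^2\leq\int_{M'}G\,d\mu\leq|I^{(n)}|\,\|v_n(G)\|
\leq C|I^{(n)}|\,\rho^{2-m_\sigma}.
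\]
Thus $\rho^{m_\sigma}\leq C_1|I^{(n)}|$, with $C_1$ independent of $\rho$ and $n$.

Now define $\rho_n$ by $\rho_n^{m_\sigma}=2C_1|I^{(n)}|\approx\Lambda^{-n}$. For
large $n$, the orbit of $x$ must visit $B_{\rho_n}$ by time $T_n(x)$. With
$T'_n:=T_n(x)+c'\rho_n^{2-m_\sigma}\approx\Lambda^n$, we get
\[
2S^*_{T'_n}f(x)\geq cc'\rho_n^{k+2-m_\sigma}\approx\Lambda^{b(\sigma,k)n}.
\]
The claim follows from \eqref{eq:star}.
\end{proof}

\begin{remark}\label{rem:BFT}
The expansion stated in \cite[\S2.2]{BFT} uses local coefficients that record
complete passages near $\sigma$. We neither use nor reprove it. When $\sigma$
carries many saddle loops, those coefficients can all vanish on a nonzero jet of
order $k<m_\sigma-2$. Proposition~\ref{prop:saddle} still applies to such a jet,
because it detects incomplete passages. In that case the subpolynomial error bound
stated there appears to need a restriction on the times $T$.
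\end{remark}

\section{The complete deviation spectrum}\label{sec:proof}
We can now assemble the expansion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:special} and Theorem~\ref{thm:full}, the preceding sections apply to
every minimal component of almost every flow. Proposition~\ref{prop:pure} provides
the cocycles $u_i$ and proves \eqref{eq:u}, and Proposition~\ref{prop:saddle}
proves \eqref{eq:low}. Four steps remain.

\medskip
\emph{Part I: The singular cocycles.}
Let $\sigma\in\Sigma$, $|\alpha|<m_\sigma-2$ and $b:=b(\sigma,|\alpha|)\in(0,1)$.
Choose a smooth $\zeta_{\sigma,\alpha}$, supported in $U_\sigma$ and equal to
$x^{\alpha_1}y^{\alpha_2}/(\alpha_1!\,\alpha_2!\,V)$ near $\sigma$. By
\eqref{eq:taylor} it lies in $\PP_b$. Put
\[
\xi_{\sigma,\alpha}:=\zeta_{\sigma,\alpha}
-\sum_{i:\ \nu_i>b}d_i(\zeta_{\sigma,\alpha})f_i,\qquad
c_{\sigma,\alpha}(T,x):=S_T\xi_{\sigma,\alpha}(x).
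\]
By Lemma~\ref{lem:dual}, $d_i(\xi_{\sigma,\alpha})=0$ whenever $\nu_i>b$. So
Theorem~\ref{thm:upper} gives the upper bounds in \eqref{eq:c}. Since
$\xi_{\sigma,\alpha}=\zeta_{\sigma,\alpha}$ near $\Sigma$,
Proposition~\ref{prop:saddle} with $k=|\alpha|$ gives the equality.

\medskip
\emph{Part II: The expansion.}
For $f\in C^m(M)$ put
\[
f^\circ:=f-\sum_{\sigma\in\Sigma}\ \sum_{|\alpha|<m_\sigma-2}
\partial_\sigma^\alpha(f)\,\xi_{\sigma,\alpha}.
\]
At each $\sigma\in\Sigma$, all derivatives of order less than $m_\sigma-2$ vanish
for $f^\circ V$, and hence for $f^\circ$. By \eqref{eq:taylor},
$p_b(f^\circ)\leq C\|f\|_{C^m}$ for every $0<b<1$. Proposition~\ref{prop:corr}
with $b<\nu_g$ shows that
\[
D_i(f):=d_i(f^\circ),\qquad1\leq i\leq g,
\]
are bounded linear functionals on $C^m(M)$. Set
\[
f_e:=f^\circ-\sum_{i=1}^gD_i(f)f_i,\qquad err(f,T,x):=S_Tf_e(x).
\]
Then \eqref{eq:main} holds.

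\medskip
\emph{Part III: The error term.}
The function $f_e$ lies in every $\PP_b$, and $d_i(f_e)=0$ for all $i\leq g$.
Applying Theorem~\ref{thm:upper} along a sequence $b\to0$ shows that both upper
limits in \eqref{eq:err} are at most $0$.

Suppose that $err(f,\cdot,\cdot)$ does not vanish identically on $\R\times M'$.
Then $|S_{t_0}f_e|\geq c>0$ on a nonempty open set $W\subset M'$, for some
$t_0>0$. We have
\[
S_{T+t_0}f_e-S_Tf_e=(S_{t_0}f_e)\circ\psi_T.
\]
The right side has constant positive $L^1$-norm. By minimality, a.e.\ orbit visits
$W$ at arbitrarily large times $T$, and at these times the right side has absolute
value at least $c$. So neither $\|S_Tf_e\|_{L^1}$ nor, for a.e.\ $x$, the quantity
$S_Tf_e(x)$ tends to $0$. This proves \eqref{eq:err}.

\medskip
\emph{Part IV: Invariance of the distributions.}
Fix $s\in\R$ and put $F:=f\circ\psi_s-f$. Near $\sigma\in\Sigma$, Gronwall's
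inequality gives $|\psi_tz|\leq C|z|$ for $|t|\leq|s|$. Then \eqref{eq:X} gives
$\psi_sz-z=O(|z|^{m_\sigma-1})$, so $F=O(|z|^{m_\sigma-1})$. Hence
$\partial_\sigma^\alpha(F)=0$ for $|\alpha|\leq m_\sigma-2$. This is the
invariance of $\partial_\sigma^\alpha$, and it also shows that $F^\circ=F$.

Finally, $S_LF(x)=S_sf(\psi_Lx)-S_sf(x)$ is bounded uniformly in $L$ and $x$. So
the vectors $v_n(F)$ are bounded, and Lemma~\ref{lem:DC}(ii) gives
$a_{i,n}(F)\to0$ for $i\leq g$. Therefore
$D_i(f\circ\psi_s)-D_i(f)=d_i(F)=0$.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{thm:full}}\label{sec:app}
Fix a Rauzy class on $d$ letters, of genus $g$. Let $\mathcal Z$ be Zorich's
acceleration of Rauzy--Veech induction, acting on normalized IETs. Let $B(E)$ be
the visit matrix of one step, and put
$B^{(t)}(E):=B(\mathcal Z^{t-1}E)\cdots B(E)$. These matrices are nonnegative and
lie in $SL(d,\Z)$. We use the following published facts.
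\begin{itemize}
\item[(F1)] The map $\mathcal Z$ preserves an ergodic probability measure
$\mathbf m$ equivalent to Lebesgue measure, and $\log\|B^{\pm1}\|$ is
$\mathbf m$-integrable \cite{Zo1}.
\item[(F2)] The Lyapunov exponents of $B$ on $\R^d$ are $g$ simple exponents
$\lambda_1>\dots>\lambda_g>0$, their negatives, and $d-2g$ zeros
\cite{Zo1,Fo,AV}.
\item[(F3)] For a.e.\ $E$, all entries of $B^{(t)}(E)$ are positive once $t$ is
large \cite[\S1.2]{MMY}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By (F3) there is $p\geq1$ such that the set $A$ on which $B^{(p)}$ has positive
entries satisfies $\mathbf m(A)>0$. Put $t_0:=0$. For $n\geq1$, let $t_n$ be the
time of the $(pn+1)$-st visit of the $\mathcal Z$-orbit of $E$ to $A$. By
Birkhoff's theorem, $t_n/n\to\beta:=p/\mathbf m(A)$ for a.e.\ $E$. We accelerate
along $(t_n)$, so that $Q_n=B^{(t_n)}(E)$.

Each time interval $[t_n,t_{n+1})$ contains $p$ consecutive steps that begin with
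a visit to $A$. So $Z_n$ is a product of nonnegative invertible matrices, one of
which is positive. Hence $Z_n$ is positive. By Birkhoff's theorem and
$t_{n+1}-t_n=o(n)$,
\[
\log\|Z_n\|\leq\sum_{t_n\leq t<t_{n+1}}\log\|B(\mathcal Z^tE)\|=o(n).
\]
This is (D1).

List the exponents in (F2) with multiplicity as
$\lambda_1\geq\dots\geq\lambda_d$; their sum is zero. By Oseledets' theorem, for
a.e.\ $E$ a basis $h_1,\dots,h_d$ adapted to the Oseledets filtration satisfies
$\frac1t\log\|B^{(t)}(E)h_i\|\to\lambda_i$. Restricting to the times $t_n$ gives
(D2), with $\Lambda:=e^{\beta\lambda_1}$ and $\nu_i:=\lambda_i/\lambda_1$.
\end{proof}

\end{document}
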